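\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[totalheight=22cm,totalwidth=14cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\D{{\mathbb D}}
\def\B{{\mathbb B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\sA{{\mathscr A}}
\def\sH{{\mathscr H}}
\def\fB{{\mathfrak B}}
\def\fU{{\mathfrak U}}
\def\fX{{\mathfrak X}}
\def\fY{{\mathfrak Y}}
\def\kc{{k^\circ}}
\def\na{\nabla}
\def\veps{\varepsilon}
\def\ol{\overline}
\def\Spf{\operatorname{Spf}}
\newcommand{\fib}[1]{\mathopen{]}#1\mathclose{[}}

\title{A short proof of the continuity of the radius of convergence\\ on $p$-adic analytic curves}
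\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{The radius of convergence as a function of the point}

Over the complex numbers, the solutions of a linear differential system converge as far as its coefficients do. Over a $p$-adic field they may stop much earlier: the equation $y'=y$ has constant coefficients, yet $\exp z$ converges only for $|z|<|p|^{1/(p-1)}$. The radius at which the solutions stop depends on the point where they are expanded. On a Berkovich curve it is defined at every point, because every point becomes rational after an extension of scalars, and one may ask whether it varies continuously. This is not a general property of power series. The coefficients of $\sum_n p^{-n}T^{n^2}z^n$ are analytic on the disk $|T|\le1$, but its radius of convergence in $z$ is infinite for $|T|<1$ and equal to $|p|$ for $|T|=1$.

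For differential systems, continuity was proved by Christol and Dwork \cite{CD} along the skeleton of an annulus, by Baldassarri and Di~Vizio \cite{BDV} on affinoid domains of the line, and by Baldassarri \cite{B} on curves. We give a short proof of Baldassarri's theorem.

Let $k$ be a complete, non-trivially valued non-archimedean field of characteristic zero. Let $\fX$ be a semistable formal curve over $\kc$, with generic fiber $\ol X$. Let $Z\subset\ol X(k)$ be a finite set, possibly empty, whose points specialize to distinct smooth points of $\fX$, and put $X=\ol X\setminus Z$. Over a suitable extension of $k$, each $x\in X$ is the center of a canonical open unit disk $D(x)$, determined by $\fX$ and $Z$. For a vector bundle with connection $(\cF,\na)$ on $X$, the \emph{normalized radius of convergence} $\cR(x)$ is the radius of the largest open disk about $x$ in $D(x)$ on which $(\cF,\na)$ is trivial, that is, has a basis of horizontal sections. Details are given in \S\S\ref{geometry}--\ref{radius}.

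\begin{defn}
$(\cF,\na)$ is a \emph{Robba connection} if it is trivial on every open disk in $X_K$, for every complete algebraically closed extension $K$ of $k$.
\end{defn}

\begin{thm}\label{main}
Let $(\cF,\na)$ be a vector bundle with connection on $X$.
\begin{enumerate}
\item The function $\cR:X\to(0,1]$ is continuous.
\item $(\cF,\na)$ is a Robba connection if and only if $\cR=1$ everywhere on $X$.
\end{enumerate}
\end{thm}

The main theorem of \cite[Theorem 0.1.7]{B} is the case where $k\supset\Q_p$, $Z=\emptyset$, and $\cF$ comes from a locally free $\cO_\fX$-module. Part 1 also contains the version with meromorphic singularities in \cite[\S6]{B}. We recover the companion statement \cite[Theorem 0.1.8]{B} as well. A \emph{vertex} is a point of $\ol X$ which specializes to a generic point of the special fiber.

\begin{cor}\label{vertices}
Assume that $Z=\emptyset$ and that $\cF$ comes from a locally free $\cO_\fX$-module. If $\cR=1$ at every vertex, then $\cR=1$ on $X$.
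\end{cor}

The argument makes almost no use of the dimension. With a few more lines it gives Conjectures 0.1.5 and 0.1.6 of \cite{B}; the definition of $\cR$ in this setting is made precise in \S\ref{higher}.

\begin{thm}\label{poly}
Both parts of Theorem \ref{main} hold for vector bundles with integrable connection on the generic fiber of a nondegenerate polystable formal scheme of any dimension, with polydisks in place of disks.
\end{thm}

\subsection{Earlier proofs and description of contents}

The proof in \cite{B} checks the five conditions of a continuity criterion due to Berkovich. It quotes the Dwork--Robba theorem for upper semicontinuity. Lower semicontinuity comes from logarithmic concavity along segments and the maximum principle, with separate arguments for rational points, other points of disks, edges and vertices. Pulita \cite{Pu}, Poineau and Pulita \cite{PP1}, and Kedlaya \cite{Ke15} later proved much more: all the radii of the convergence polygon are continuous and are controlled by a locally finite graph. Their proofs rest on the fine theory of the variation of radii along segments. Poineau and Pulita \cite{PP2} gave a shorter proof for $\cR$ itself. It takes as input Thuillier's potential theory and the piecewise log-linearity of $\cR$, and it requires a curve without boundary or an overconvergent connection.

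The proof below uses no concavity, slopes, Frobenius structure, potential theory, classification of points or change of model. The Dwork--Robba bound is proved here rather than quoted. On the other hand, we obtain nothing about finiteness or piecewise linearity, which are not part of Theorem \ref{main}.

The idea is to treat $x$ as a parameter. Fix $\sigma<\rho<1$. Measuring the first $n$ iterates of the connection on the whole disk of radius $\rho$ about $x$ gives a continuous function $a_n(x)$. If $\cR(x)>\rho$, then $a_n(x)$ is bounded by a fixed polynomial in $n$. Conversely, because operator norms are submultiplicative, a bound of about that size for \emph{one} large $n$ forces $\cR(x)>\sigma$. So one function $a_n$ gives both semicontinuities at every point.

The ingredients are classical. The polynomial bound is due to Dwork and Robba \cite{DR}, and our proof is a form of their induction on the order (see also \cite[Ch.~IV]{DGS} and the treatment by triangular matrices in \cite[Ch.~18]{Ke10}). Its use for upper semicontinuity comes from \cite{BDV}, where that half is proved in any dimension over smooth formal schemes. The converse estimate is one half of the expression of the radius as a spectral norm \cite{CD}, \cite[Ch.~9]{Ke10}. Part 2 of the theorem uses Dwork's transfer from the generic disk, and \S\ref{higher} uses his restriction to a generic line, as in \cite[\S4]{BDV}. Our contribution is to combine the two estimates into a test of finite order, and to apply it to the family of all the disks $D(x)$. Abe and Yu \cite[\S1.2.1, \S6.1]{AY} have recently used the continuity, in families of connections, of the radius at a fixed generic point. They attribute it to a companion paper which we have not seen, and we claim no priority for continuity in families as such.

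In \S\ref{geometry} we arrange the disks $D(x)$ into analytic families, and in \S\ref{radius} we define $\cR$. The analysis is all in \S\ref{DRtheory}. Theorem \ref{main} and Corollary \ref{vertices} are proved in \S\ref{conclusion}, and Theorem \ref{poly} in \S\ref{higher}.

\section{The local structure of semistable curves}\label{geometry}

Formal schemes are separated, flat and topologically of finite presentation, so that their generic fibers are compact Hausdorff spaces. The letters $K,K'$ denote complete algebraically closed extensions of $k$. We write $D(0,r^-)$ and $D(0,r^+)$ for the open and closed disks with coordinate $z$, and $\D=D(0,1^-)$.

\subsection{Formal fibers and maximal disks}

For a formal scheme $\fY$ and $y\in\fY_\eta(K)$, the \emph{formal fiber} $\fib y$ is the open subspace of $(\fY_\eta)_K$ formed by the points with the same specialization as $y$. We use two standard facts.
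\begin{itemize}
\item[(A)] An \'etale morphism $\varphi$ of formal schemes induces isomorphisms $\fib y\simeq\fib{\varphi(y)}$ \cite[Lemma 4.4]{Be99}. In particular, an \'etale covering is surjective on generic fibers.
\item[(B)] Let $g$ be analytic on $\D_K$. If $|g|\le1$, then $|g-g(0)|<1$ everywhere, since the coefficients of $g$ lie in $K^\circ$. If $g$ is invertible, then $|g|$ is constant by the Newton polygon, and hence $|g-g(0)|<|g(0)|$ everywhere.
\end{itemize}

Semistability means that $\fX$ has an \'etale covering by formal schemes which are \'etale over
\[
\fB_a=\Spf\kc\{S,T\}/(ST-a),\qquad 0<|a|<1 .
\]
Let $x\in X(K)$. By (A), the space $\fib x\setminus Z$ is either an open unit disk, or of the form $\{s<|T|<1\}$ with $0\le s<1$. In the first case we let $D(x)$ be the whole disk. In the second we put
\[
D(x)=\{\,|T-T(x)|<|T(x)|\,\}.
\]
Applying (B) to $T$, we see that
\begin{equation}\label{maximal}
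\text{every morphism }\D_K\to\fib x\setminus Z\text{ sending $0$ to $x$ takes its values in }D(x).
\end{equation}
So $D(x)$ is the largest open disk through $x$ in $\fib x\setminus Z$, and does not depend on $T$. The skeleton of $\fX$ consists of the vertices and the skeleta of the annular formal fibers. Hence $D(x)$ is also the largest open disk through $x$ which avoids the skeleton and $Z$, and this is the definition used in \cite{B}.

\subsection{The family of maximal disks}

\begin{defn}
A \emph{chart} is an affine formal scheme $\fU=\Spf A$, \'etale over $\fX$, with generic fiber $U$, together with one of the following:
\begin{enumerate}
\item an \'etale morphism to some $\fB_a$, where no point of $U$ lies over $Z$;
\item an \'etale morphism to $\Spf\kc\{T\}$, where the points of $U$ over $Z$ are the zeros of $T$.
\end{enumerate}
In both cases $U^*=\{T\ne0\}\subset U$ is the inverse image of $X$.
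\end{defn}

Finitely many charts cover $\fX$. Away from the specializations of $Z$ this follows from semistability. Near the specialization of $\zeta\in Z$, choose an \'etale coordinate $T$ and subtract $T(\zeta)$. Then shrink the neighborhood until $T$ has a single zero on its special fiber and no other point of $Z$ specializes into it. By (A), the only zero of $T$ on the generic fiber is then $\zeta$.

\begin{lemma}\label{tube}
For every chart there is a morphism $\veps:U^*\times\D\to X$ with the following property. If $x\in U^*(K)$ has image $\ol x\in X(K)$, then $\veps(x,\cdot)$ is an isomorphism $\D_K\simeq D(\ol x)$ sending $0$ to $\ol x$.
\end{lemma}

\begin{proof}
Let $A_0$ be the ring of $\fB_a$, or $\kc\{T\}$, according to the type of the chart. The substitution
\[
T\mapsto T(1+z),\qquad S\mapsto S(1+z)^{-1}
\]
defines a homomorphism $A_0\to A_0[[z]]$ which is the identity modulo $z$. Since $A$ is \'etale over $A_0$, it extends uniquely to a homomorphism $\tau:A\to A[[z]]$ which is the identity modulo $z$. To see this, apply the infinitesimal lifting property modulo $(\pi^m,z^m)$, where $\pi\in k$ and $0<|\pi|<1$, and pass to the limit.

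The series $\tau(g)$ have coefficients in $A$, so they converge on $U\times\D$. They define a morphism $e:U\times\D\to U$ with $T\circ e=T(1+z)$, which therefore maps $U^*\times\D$ to $U^*$. Let $\veps$ be its composite with $U^*\to X$.

For $g\in A$ we have $g(e(x,z))-g(x)\in zK^\circ[[z]]$. Hence $e(x,0)=x$, and $e(x,\cdot)$ takes its values in $\fib x$. By (A), $\fib x$ is isomorphic to $\fib{\ol x}$, and $T$ identifies it with a formal fiber of $\fB_a$ or of $\Spf\kc\{T\}$. That fiber is one of the following:
\begin{itemize}
\item the disk $|T-T(x)|<|T(x)|$, if $|T(x)|=1$, or if the chart is of type 1 and $|T(x)|=|a|$;
\item the annulus $|a|<|T|<1$;
\item the disk $|T|<1$, whose origin is a point of $Z$.
\end{itemize}
In each case $D(\ol x)$ is the disk $|T-T(x)|<|T(x)|$, which $z\mapsto T(x)(1+z)$ parametrizes isomorphically.
\end{proof}

\section{Normalized radius of convergence}\label{radius}

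\subsection{Connections on a disk}

Let $L$ be any complete extension of $k$, and put $\partial=d/dz$. The ring $L\{r^{-1}z\}$ of functions on $D_L(0,r^+)$ carries the multiplicative Gauss norm $|\sum g_iz^i|_r=\max|g_i|r^i$. It is a principal ideal domain, by Weierstrass preparation. The norm of a vector or matrix is the largest norm of its entries.

For a vector bundle with connection $\cE$ on $\D_L$, let $R(\cE)$ be the supremum of the $\rho\le1$ such that $\cE$ is trivial on $D(0,\rho^-)$. Horizontal sections are determined by their value at $0$, so they glue, and $\cE$ is trivial on $D(0,R(\cE)^-)$.

For $r<1$ the bundle is free on $D(0,r^+)$, say of rank $\mu\geq1$, and its horizontal sections are the solutions of a system $\partial\vec y=G\vec y$ with $G\in M_\mu(L\{r^{-1}z\})$. The formal solution matrix with $Y(0)=I$ is
\begin{equation}\label{taylor}
Y=\sum_{n\ge0}\frac{G_n(0)}{n!}\,z^n,\qquad\text{where}\quad G_0=I,\quad G_{n+1}=\partial G_n+G_nG .
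\end{equation}
Let $R(G)$ be its radius of convergence. Where both $Y$ and $G$ converge, $w=\det Y$ satisfies $\partial w=({\rm tr}\,G)\,w$ and $w(0)=1$. It therefore has no zero, and $Y$ is invertible. Thus
\begin{equation}\label{compare}
\min(r,R(\cE))=\min(r,R(G)).
\end{equation}
In particular, $R(\cE)$ is unchanged by extension of $L$.

\subsection{Connections on a curve}

\begin{defn}
For $x\in X(K)$, choose an isomorphism $\D_K\simeq D(x)$ sending $0$ to $x$, and put $\cR(x)=R\bigl((\cF,\na)|_{D(x)}\bigr)$. For an arbitrary $x\in X$, choose $K\supset\sH(x)$ and use the resulting $K$-point.
\end{defn}

The isomorphism does not matter, because an automorphism of $\D_K$ fixing $0$ preserves $|z|$. The field does not matter, because $D(x)$ and $R$ are compatible with extension of scalars, and any two choices of $K$ embed over $\sH(x)$ in a third.

\section{Dwork--Robba theory in families}\label{DRtheory}

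If the residue characteristic is $p>0$, we normalize $|p|=1/p$ and put $\omega=p^{-1/(p-1)}$. Otherwise we put $\omega=1$. (Another normalization only replaces $\cR$ by a power.) For integers $n\ge1$, Legendre's formula gives the last two of the following relations, and the first is clear:
\begin{equation}\label{legendre}
|1/n|\le n,\qquad |n!|\ge\omega^n,\qquad \lim_{n\to\infty}|n!|^{1/n}=\omega .
\end{equation}

\subsection{The Dwork--Robba bound}

Fix $L$ and $\rho>0$. Let $F$ be the fraction field of $L\{\rho^{-1}z\}$, with the absolute value $|\cdot|=|\cdot|_\rho$. Writing $f^{[n]}=\partial^nf/n!$, we have
\begin{equation}\label{cauchy}
|f^{[n]}|\le\rho^{-n}|f|\qquad(f\in F).
\end{equation}
This is clear for power series. For $f=g/h$ it follows by induction from the identity $hf^{[n]}=g^{[n]}-\sum_{i<n}f^{[i]}h^{[n-i]}$.

A \emph{connection} on $F^\mu$ is an additive map $\Theta$ with $\Theta(fv)=(\partial f)v+f\,\Theta v$. We write $\|\cdot\|$ for operator norms.

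\begin{lemma}[Dwork--Robba]\label{DR}
Let $\Theta$ be a connection on $F^\mu$ whose kernel spans $F^\mu$ over $F$. Suppose that $\|\Theta\|\le c/\rho$, with $c\ge1$. Then
\[
\|\Theta^n/n!\|\le(cn)^{\mu-1}\rho^{-n}\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
Choose $e\ne0$ with $\Theta e=0$. Then $\Theta^n(fe)=(\partial^nf)e$, so $\Theta^n/n!$ has norm at most $\rho^{-n}$ on $Fe$, by (\ref{cauchy}). This settles the case $\mu=1$.

Let $\mu>1$. Permute the coordinates so that $|e_1|=|e|$, and put $W=\{v:v_1=0\}\simeq F^{\mu-1}$. Then $F^\mu=Fe\oplus W$, and both projections have norm at most $1$. So it remains to bound $\Theta^n/n!$ on $W$.

For $w\in W$ write $\Theta w=Bw+Cw$, with $Bw\in Fe$ and $Cw\in W$. Then $\|B\|,\|C\|\le c/\rho$. The operator $C$ is the connection induced on $F^\mu/Fe$, so its kernel spans $W$. By induction on $\mu$, we have $\|C^j/j!\|\le(cn)^{\mu-2}\rho^{-j}$ for $0\le j\le n$. Induction on $n$ gives $\Theta^nw=C^nw+\sum_{i+j=n-1}\Theta^iBC^jw$, that is,
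\[
\frac{\Theta^n}{n!}\,w=\frac{C^n}{n!}\,w+\sum_{i+j=n-1}\frac{i!\,j!}{n!}\cdot\frac{\Theta^i}{i!}\,B\,\frac{C^j}{j!}\,w .
\]
The rational number
\[
\frac{i!\,j!}{n!}=\int_0^1t^i(1-t)^j\,dt=\sum_{l=0}^j\binom jl\frac{(-1)^l}{i+l+1}
\]
has absolute value at most $n$ in $k$, by (\ref{legendre}). Since $B$ takes its values in $Fe$, each term of the sum over $i,j$ has norm at most
\[
n\cdot\rho^{-i}\cdot c\rho^{-1}\cdot(cn)^{\mu-2}\rho^{-j}\,|w|=(cn)^{\mu-1}\rho^{-n}|w| .
\]
The term $C^nw/n!$ satisfies the same bound.
\end{proof}

\subsection{A test of finite order}

For $G\in M_\mu(L\{\rho^{-1}z\})$, with $G_j$ as in (\ref{taylor}), put
\[
a_n=\max_{0\le j\le n}\rho^j\,|G_j/j!|_\rho .
\]

\begin{prop}\label{test}
Let $c\ge\max(1,\rho|G|_\rho)$ and $n\ge1$.
\begin{enumerate}
\item If $R(G)>\rho$, then $a_n\le(cn)^{\mu-1}$.
\item In all cases, $R(G)\ge\rho\,\omega\,(|n!|\,a_n)^{-1/n}$.
\end{enumerate}
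\end{prop}

\begin{proof}
Consider the connection $\Theta v=\partial v+vG$ on row vectors in $F^\mu$. It satisfies $\|\Theta\|\le c/\rho$. The rows of $G_j$ are the images under $\Theta^j$ of the standard basis, so $|G_j|\le\|\Theta^j\|$.

1. If $R(G)>\rho$, then $Y$ has entries in $F$, and it is invertible over $F$ because $Y(0)=I$. As $\partial(Y^{-1})=-Y^{-1}G$, the rows of $Y^{-1}$ form a basis killed by $\Theta$. Now apply Lemma \ref{DR} for $j=1,\dots,n$.

2. Leibniz's rule gives $\Theta^nv/n!=\sum_{j\le n}v^{[n-j]}\,G_j/j!$. By (\ref{cauchy}) it follows that
\[
\|\Theta^n\|\le\lambda^n,\qquad\text{where }\lambda=(|n!|\,a_n)^{1/n}/\rho .
\]
For $m=qn+s$ with $0\le s<n$, we get $|G_m(0)|\le\|\Theta^m\|\le\lambda^{qn}\|\Theta^s\|=O(\lambda^m)$ as $m\to\infty$. By (\ref{legendre}), $|G_m(0)/m!|=O((\lambda/\omega)^m)$. Hence $R(G)\ge\omega/\lambda$.
\end{proof}

\subsection{Continuity with respect to parameters}

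\begin{thm}\label{family}
Let $V$ be a $k$-affinoid space with algebra $\sA$, and let $G\in M_\mu(\sA\{r^{-1}z\})$. For $x\in V$, let $R(x)$ be the radius of convergence of the specialized system $G(x)$ over $\sH(x)$. Then $\min(r,R)$ is positive and continuous on $V$.
\end{thm}

\begin{proof}
Positivity follows from part 2 of Proposition \ref{test}. Let $0<\sigma<\rho<r$. For $g=\sum g_iz^i\in\sA\{r^{-1}z\}$, the function $x\mapsto|g(x)|_\rho=\max_i|g_i(x)|\rho^i$ is a uniform limit of continuous functions, hence is continuous. The matrices $G_j$ have entries in $\sA\{r^{-1}z\}$, and their formation commutes with specialization. So the number $a_n(x)$ attached to $G(x)$ and $\rho$ is continuous in $x$.

Choose $c\ge1$ with $c\ge\rho|G(x)|_\rho$ for all $x$. By (\ref{legendre}), we can then choose $n$ with
\[
\rho\,\omega\,\bigl(2\,|n!|\,(cn)^{\mu-1}\bigr)^{-1/n}>\sigma ,
\]
since the left side tends to $\rho$. The two parts of Proposition \ref{test} give
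\[
\{R>\rho\}\ \subset\ \{a_n\le(cn)^{\mu-1}\}\ \subset\ \{a_n<2(cn)^{\mu-1}\}\ \subset\ \{R>\sigma\}.
\]
The second set is closed and the third is open. So if $R(x)>\rho$, then $R>\sigma$ near $x$; and if $R(x)\le\sigma$, then $R\le\rho$ near $x$. As $\sigma<\rho$ are arbitrary in $(0,r)$, these two statements are the lower and the upper semicontinuity of $\min(r,R)$.
\end{proof}

\begin{cor}\label{bundle}
Let $V$ be an open subset of a $k$-affinoid space, and let $\cE$ be a vector bundle on $V\times\D$ with a connection relative to $V$. Then $x\mapsto R(\cE_x)$ is positive and continuous on $V$.
\end{cor}

\begin{proof}
The functions $\min(r,R(\cE_x))$ converge uniformly to $R(\cE_x)$ as $r\to1$. So, by (\ref{compare}) and Theorem \ref{family}, it suffices to show the following for fixed $r<1$: each $x\in V$ has an affinoid neighborhood $V'$ such that $\cE$ is free on $V'\times D(0,r^+)$.

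We may assume that $V$ is affinoid, with algebra $\sA$. By Kiehl's theorem \cite[\S1.2]{Be93}, $\cE$ is given on $V\times D(0,r^+)$ by a finite projective $\sA\{r^{-1}z\}$-module $P$. Its fiber $P_x$ is free over the principal ideal domain $\sH(x)\{r^{-1}z\}$. The elements $v/g$, with $v\in P$, $g\in\sA$ and $g(x)\ne0$, are dense in $P_x$, and a small perturbation of a basis is a basis. Clearing denominators, we find elements of $P$ whose images form a basis of $P_x$. The locus where they fail to be a basis of $\cE$ is closed in the compact space $V\times D(0,r^+)$. Its projection to $V$ is therefore closed and misses $x$. Take $V'$ in the complement.
\end{proof}

\section{Continuity of $x\mapsto\cR(x)$ and Robba connections}\label{conclusion}

\subsection{Continuity}\label{cont}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Take a chart and let $\cE=\veps^*(\cF,\na)$, viewed as a connection on $U^*\times\D$ relative to $U^*$. By Lemma \ref{tube}, the function $x\mapsto R(\cE_x)$ is the pull-back of $\cR$ to $U^*$. It is positive and continuous by Corollary \ref{bundle}.

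Cover $\fX$ by finitely many charts. The map $\coprod U\to\ol X$ is a continuous surjection from a compact space to a Hausdorff space, so it is closed. Its restriction $\coprod U^*\to X$ is therefore a quotient map, and $\cR$ is continuous.
\end{proof}

\begin{rmk}\label{free}
If $\cF$ comes from a locally free $\cO_\fX$-module, as in \cite{B}, we may shrink the charts until $\cF$ is free on each of them. Then $\cE$ is free, and the second paragraph of the proof of Corollary \ref{bundle} is not needed.
\end{rmk}

\subsection{Robba connections}

\begin{prop}\label{pullback}
Suppose that $\cR=1$ on $X$. Then $f^*(\cF,\na)$ is trivial for every $K$ and every morphism $f:\D_K\to X_K$.
\end{prop}

\begin{proof}
Fix $r<1$, and describe $f^*(\cF,\na)$ on $D_K(0,r^+)$ by a matrix $G$. By (\ref{compare}) it suffices to prove that $R(G)\ge r$.

Let $\xi$ be the point of $D_K(0,r^+)$ given by the Gauss norm. Choose $K'\supset\sH(\xi)$, let $t\in K'$ be the value of $z$ at $\xi$, and put $x=f(t)\in X(K')$. Consider the generic disk
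\[
\Delta=\{|z-t|<r\}\subset D_{K'}(0,r^+).
\]
For $b\in K$ we have $|t-b|\ge r$, so $|z-b|=|t-b|$ on $\Delta$. Since $K$ is algebraically closed, all of $\Delta$ lies over $\xi$.

It follows that $f(\Delta)$ lies over a single point of $X$, and hence over the generic fiber of some affine open subset $\Spf A$ of $\fX$. For $g\in A$, the function $g\circ f$ is bounded by $1$ on $\Delta$, so $|g\circ f-g(x)|<1$ there, by (B). Thus $f(\Delta)\subset\fib x\setminus Z$, and $f(\Delta)\subset D(x)$ by (\ref{maximal}).

As $\cR(x)=1$, the connection is trivial on $D(x)$, and so its pull-back is trivial on $\Delta$. Therefore the solution $\sum_nG_n(t)(z-t)^n/n!$ converges for $|z-t|<r$. Finally $|G_n(0)|\le|G_n|_r=|G_n(t)|$, which gives $R(G)\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
A Robba connection is trivial on each $D(x)$, so it has $\cR=1$. Conversely, suppose that $\cR=1$. An open disk in $X_K$ is an increasing union of concentric disks isomorphic to $\D_K$. The connection is trivial on each of them by Proposition \ref{pullback}, and the horizontal bases with a given value at the center glue.
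\end{proof}

\begin{proof}[Proof of Corollary \ref{vertices}]
Work on a chart where $\cF$ is free, as in Remark \ref{free}. The solution (\ref{taylor}) of $\cE$ is then a series $\sum Y_nz^n$ with $Y_n\in M_\mu(\cO(U))$, and the pull-back of $\cR$ to $U$ is $\min(1,\liminf_n|Y_n(x)|^{-1/n})$. Each $|Y_n|$ attains its maximum on the Shilov boundary of $U$. This is the finite set of points which specialize to generic points of the special fiber of $\fU$ \cite[2.4.4]{Be90}, and these points map to vertices of $\ol X$. So $\cR$ is bounded below by its minimum over the vertices.
\end{proof}

\section{Polystable formal schemes of higher dimension}\label{higher}

\subsection{Maximal polydisks}

Now let $\fX$ be nondegenerate polystable \cite{Be99}, and let $X=\fX_\eta$. Thus $\fX$ is covered by finitely many affine \'etale charts $\fU$, each \'etale over a finite product of formal schemes
\[
\Spf\kc\{T_0,\dots,T_m\}/(T_0\cdots T_m-a),\qquad 0<|a|\le1 .
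\]
Let $t_1,\dots,t_d$ be the coordinates $T_1,\dots,T_m$ of all the factors together. Substitute $t_i(1+z_i)$ for $t_i$, and in each factor divide $T_0$ by the product of the corresponding $1+z_i$. As in Lemma \ref{tube}, this lifts to the chart and gives a morphism $\veps:U\times\D^d\to X$. By (A), for $x\in U(K)$ with image $\ol x$, the map $\veps(x,\cdot)$ is an isomorphism of $\D^d_K$ onto
\[
D(\ol x)=\{\,|t_i-t_i(x)|<|t_i(x)|\text{ for all }i\,\}\subset\fib x\simeq\fib{\ol x}.
\]
The $t_i$ are invertible on $\fib x$. So (B) gives (\ref{maximal}) again, and, by restriction to lines, its analogue for morphisms from $\D^d_K$. Hence $D(\ol x)$ is the largest open polydisk through $\ol x$ in its formal fiber, and is independent of the chart. We understand the maximal polydisk of \cite{B} in this sense; its compatibility with shrinking $\fX$, stated there, forces it to lie in the formal fiber.

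An automorphism of $\D_K^d$ fixing $0$ preserves $\max|z_i|$. We may therefore define $\cR(\ol x)$ as the supremum of the $\rho\le1$ such that the connection is trivial on $\max|z_i|<\rho$.

\subsection{Restriction to the generic line}

Let $L$ be the completion of $K(u_1,\dots,u_d)$ for the Gauss norm with $|u_i|=1$. The \emph{generic line} is the morphism $\D_L\to\D^d_L$, $z\mapsto(u_1z,\dots,u_dz)$.

\begin{lemma}\label{line}
An integrable connection on $\D^d_K$ is trivial on $\max|z_i|<\rho$ if and only if its pull-back to the generic line is trivial on $|z|<\rho$.
\end{lemma}

\begin{proof}
Let $r\in|K^\times|$, $r<1$. Finite projective modules over a Tate algebra are free \cite{Lu}, so the bundle is free on $\max|z_i|\le r$. By integrability there is a formal solution matrix $\sum_\alpha Y_\alpha z_1^{\alpha_1}\cdots z_d^{\alpha_d}$ with $Y_0=I$. On this polydisk it is invertible where it converges, as one sees along lines through $0$. Its restriction to the generic line is $\sum_n\bigl(\sum_{|\alpha|=n}Y_\alpha u^\alpha\bigr)z^n$, whose $n$-th coefficient has norm $\max_{|\alpha|=n}|Y_\alpha|$. So the two series have the same radius of convergence. Now let $r\to1$.
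\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $\B^d$ be the closed unit polydisk with coordinates $u$. Pull the connection back along
\[
(U\times\B^d)\times\D\to X,\qquad (x,u,z)\mapsto\veps(x,u_1z,\dots,u_dz).
\]
By Corollary \ref{bundle}, the radius $R$ of this family is continuous on $U\times\B^d$. Let $s(x)$ be the Gauss point of the fiber of $U\times\B^d$ over $x\in U$. The map $s$ is continuous, because $|\sum g_\alpha u^\alpha|$ takes the value $\max_\alpha|g_\alpha(x)|$ at $s(x)$. By Lemma \ref{line}, the pull-back of $\cR$ to $U$ is $R\circ s$. So $\cR$ is continuous, by the quotient argument of \S\ref{cont}.

A Robba connection has $\cR=1$ by definition. Conversely, suppose that $\cR=1$. The proof of Proposition \ref{pullback} applies without change, so the connection becomes trivial along every morphism from an open unit disk. By Lemma \ref{line}, it is then trivial on every polydisk in $X_K$ isomorphic to $\D^d_K$. Any open polydisk is an increasing union of these, and the horizontal bases glue as before.
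\end{proof}

\end{document}
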